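\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Var}{Var}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal confidence intervals for ranks]{Optimal confidence intervals for ranks from pairwise comparisons}
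\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Confidence intervals for ranks in the Bradley-Terry-Luce (BTL) model are usually obtained by projecting a simultaneous confidence region for the merit parameters. We determine how short a rank interval can be, and show that the optimum is attainable without assuming the model. On an Erd\H{o}s-R\'enyi comparison graph whose average degree $np$ diverges at any speed, we construct an interval that is asymptotically valid uniformly over all strongly stochastically transitive models. When the data follow the BTL model, or any other smooth link unknown to the statistician, and the merit of interest is not isolated, its endpoints agree to first order with those of an oracle who is told the link and all other merits. For merits drawn from a density this gives: (i) the exact optimal length of an interval for one rank, which is shorter than projection by a factor of order $\sqrt{\log n}$; (ii) the exact optimal length of simultaneous intervals for all ranks, which can be $o(n)$ if and only if $np\gg\log n$. The construction counts the stronger competitors of an individual without identifying them, through a one-sided deconvolution of monotone scores.
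\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper concerns the accuracy with which a rank can be certified from pairwise comparisons. There are individuals $0,1,\dots,n$. Each pair meets with probability $p$, a pair that meets is compared $L$ times, and $j$ wins a comparison against $k$ with probability $M_{jk}$. The Bradley-Terry-Luce (BTL) model posits that $M_{jk}=\psi(\theta_j-\theta_k)$, where $\psi(x)=e^x/(1+e^x)$ and $\theta_j$ is the merit of $j$.

Inference for the merits is by now well developed. After \cite{SY99,HYTC20}, Gao, Shen and Zhang \cite{GSZ23} obtained entrywise expansions and central limit theorems for the maximum likelihood and spectral estimators when $np\gg(\log n)^{3/2}$. Other known links are treated in \cite{HTX24} and general graphs in \cite{HLX26,YM26}; see \cite{FHLX26} for a survey. What a leaderboard reports, however, is a rank. Here two kinds of methods are in use.
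\begin{itemize}[leftmargin=6mm]
\item (Projection) One builds simultaneous intervals for all merits, or for their differences, and counts the competitors that are significantly stronger or weaker. This is the approach of \cite[Section 4.2]{GSZ23}, of its refinements \cite{FLWY25,FLWY23}, and of \cite{KWW20,MRSW24} for general league tables. Each of $n$ competitors must pass its own test, which costs a critical value of order $\sqrt{\log n}$.
\item (Resampling and smoothing) One approximates the law of an estimated rank. The ordinary bootstrap fails near ties \cite{HM09}, and the remedies in \cite{HM09,XSZ09} need conditions on the spacing of the parameters.
\end{itemize}

This leaves three questions. How short can a uniformly valid rank interval be? Can it be informative when $np\lesssim\log n$, where the merits cannot all be estimated consistently? And how much of its accuracy is owed to the BTL model? The last question matters because a ranking is well defined under the much weaker assumption of strong stochastic transitivity (SST), which fits many data sets that parametric models do not \cite{SBGW17}. Work on that class has focused on point estimation \cite{SBGW17,SW18,PCV23}. We answer the three questions with a single procedure.

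\subsection{Main contribution}
We construct an interval $\cC_0$ for the rank of individual $0$. It has asymptotic coverage at least $1-\alpha$, uniformly over all SST matrices, whenever $np\to\infty$ (Theorem \ref{thm:valid}). Ties are allowed and the graph need not be connected.

Suppose now that $M_{jk}=W(\theta_j,\theta_k)$ for a smooth link $W$. An oracle who knows $W$ and $\theta_1,\dots,\theta_n$ faces a one-parameter problem. Its efficient estimate of $\theta_0$ is approximately $\theta_0+\sigma Z_n$, where $\sigma^{-2}$ is the Fisher information and $Z_n$ is asymptotically standard normal. Let $r(u)$ be the rank that individual $0$ would have at merit $\theta_0+u\sigma$. Our second result (Theorem \ref{thm:oracle}) states that, unless $\theta_0$ is isolated,
\begin{equation}\label{eq:intro}
\cC_0\approx\big[r(Z_n+z_{\alpha/2}),\ r(Z_n-z_{\alpha/2})\big].
\end{equation}
The right side is the interval of the oracle, and neither of its endpoints can be improved (Theorem \ref{thm:envelope}). Thus \emph{to first order, nothing is lost by knowing neither the model nor the merits of the competitors}.

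For merits drawn from a density $f$, put $\Delta\approx nf(\theta_0)\sigma$, which is of order $n/\sqrt{np}$. In Section \ref{sec:app} we show that the optimal lengths are
\[
2z_{\alpha/2}\,\Delta\quad\text{for one rank},\qquad
2\sqrt{2\log n}\,\Delta\quad\text{for all ranks simultaneously}.
\]
The first holds when $np\to\infty$. The second holds when $np\gg\log n$, and if $np=O(\log n)$ then simultaneous intervals of length $o(n)$ do not exist. The upper bounds are attained by intervals valid over the whole SST class, while the lower bounds apply to procedures that know $W$ and $f$. To our knowledge these are the first sharp optimality results for rank intervals from pairwise comparisons, even within the BTL model.

Several ingredients have precedents. Bounding the number of large parameters without locating them goes back to multiple testing \cite{MR06}; see \cite{Jin08} for a Fourier method and \cite{BKJ20,IW22} for confidence statements on a mixing law. Our counting function is built from the deconvolution kernel of \cite{SC90}. Learning an efficient score on a small part of the sample is the device of \cite{Bic82}, and averaging rows of similar degree appears in \cite{CA14}. The new point is that deconvolution, which ordinarily requires a known noise law, can be made uniformly valid under SST alone while keeping parametric efficiency.

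\subsection{Organization}
Section \ref{sec:main} gives the procedure and the main theorems, and Section \ref{sec:strategy} explains the ideas behind them. Section \ref{sec:app} derives the optimal lengths. Sections \ref{sec:valid}--\ref{sec:app2} contain the proofs, and Appendix \ref{sec:aux} collects two analytic lemmas.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $x_+=\max(x,0)$, $\Ind$ for an indicator, and $|\cdot|$ or $\#$ for cardinality. The $j$th row of $M$ is $M_j$, and inequalities between rows are entrywise. The variable $Z$ is standard normal, with distribution function $\Phi$, and $\Phi(z_\beta)=1-\beta$. The level $\alpha\in(0,1)$ and the number $L$ are fixed. Positive constants $c,C$ may change between lines. They depend only on objects that are declared fixed, and never on $n$, $p$ or $M$. We put $\chi(x)=(1+x^2)^{-1}$ and often use
\begin{equation}\label{eq:peetre}
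\chi(x+y)\le2(1+y^2)\chi(x),\qquad \frac1{1+|x+y|}\le\frac{1+|y|}{1+|x|}.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Comparison models: a review}
Let $M\in[0,1]^{(n+1)\times(n+1)}$ satisfy $M_{jk}+M_{kj}=1$. For $j<k$, let $A_{jk}\sim\mathrm{Bernoulli}(p)$ and $L\bar y_{jk}\sim\mathrm{Binomial}(L,M_{jk})$, all independent, and put $A_{kj}=A_{jk}$ and $\bar y_{kj}=1-\bar y_{jk}$. We observe $A$ and those $\bar y_{jk}$ for which $A_{jk}=1$. The value $p\in(0,1]$ is known, and $d\equiv np$.

The matrix $M$ is \emph{strongly stochastically transitive} if its rows are totally ordered. Let $\cM_n$ be the class of such matrices. Let $N_i^+$ be the number of $j$ with $M_j\ge M_i$ and $M_j\ne M_i$, and define $N_i^-$ with the inequality reversed. The ranks that $i$ can receive, over all ways of breaking ties, form the set
\[
\cR_i\equiv\{1+N_i^+,\dots,n+1-N_i^-\}.
\]
The scores $b_j\equiv n^{-1}\sum_{k=0}^nM_{jk}$ satisfy, for $M\in\cM_n$,
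\begin{equation}\label{eq:l1}
\sum_{k=0}^n|M_{jk}-M_{ik}|=n|b_j-b_i|.
\end{equation}

A \emph{smooth link} is a continuously differentiable function $W:\R^2\to(0,1)$ with $W(s,t)+W(t,s)=1$ and $\partial_1W>0$. For a fixed smooth link and a fixed $\kappa>0$, the matrices
\begin{equation}\label{eq:link}
M_{jk}=W(\theta_j,\theta_k),\qquad\theta\in[-\kappa,\kappa]^{n+1},
\end{equation}
belong to $\cM_n$. Examples are the BTL link $\psi(s-t)$ and the Thurstone link $\Phi(s-t)$, but $W$ need not be a function of $s-t$. Under \eqref{eq:link}, put
\[
g_k\equiv\partial_1W(\theta_0,\theta_k),\qquad V_k\equiv M_{0k}(1-M_{0k}),\qquad w_k^*\equiv g_k/V_k.
\]
These numbers lie in $[c,C]$. The Fisher information for $\theta_0$, the normalized score, and the rank function are
\[
\sigma^{-2}\equiv pL\sum_{k=1}^n\frac{g_k^2}{V_k}\asymp d,\qquad
Z_n\equiv\sigma L\sum_{k=1}^nA_{0k}w_k^*(\bar y_{0k}-M_{0k}),
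\]
\[
r(u)\equiv1+\#\{j\in[n]:\theta_j>\theta_0+u\sigma\}.
\]
For the BTL link, $w_k^*=1$ and $\sigma^2$ is the asymptotic variance of the maximum likelihood estimator found in \cite{GSZ23}.

\subsection{Construction of the intervals}\label{sec:procedure}
The procedure has a \emph{marginal} mode, with $\ell=1$, and a \emph{simultaneous} mode, with $\ell=\log n$. Put
\begin{equation}\label{eq:tuning}
\epsilon\equiv(\ell/d)^{1/10},\qquad\omega\equiv\sqrt{\tfrac12\log(1/\epsilon)},\qquad h\equiv\epsilon^{1/4}\sqrt{n\ell}.
\end{equation}
The critical value is $z=z_{\alpha/2}$ in the marginal mode and $z=(1+\omega^{-1})\sqrt{2\log n}$ in the simultaneous mode. We assume $d/\ell\to\infty$, so that $\epsilon\to0$ and $\omega\to\infty$. (If $\epsilon>e^{-2}$, we report all ranks.)

Fix an even Schwartz probability density $K$ whose Fourier transform $\hat K$ is supported in $[-1,1]$. Define the \emph{counting function}
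\begin{equation}\label{eq:Q}
Q(x)\equiv\int_{-\infty}^{x-\omega^{-1/2}}K_\omega(y)\,dy-\frac{\chi(x)}{\omega},\qquad
K_\omega(y)\equiv\frac1{2\pi}\int\hat K(\xi/\omega)e^{\xi^2/2}e^{-i\xi y}\,d\xi.
\end{equation}
To simplify formulas, we simulate self-comparisons $(A_{jj},\bar y_{jj})$ with $M_{jj}=1/2$. A lower confidence bound $\hat N$ for $N_0^+$ is computed as follows.

\begin{enumerate}[leftmargin=7mm]
\item (\emph{Judges}) Put each $j\in[n]$ independently in a set $\cJ$ of judges with probability $\epsilon$, and let $\cV=[n]\setminus\cJ$. For $j\in\cJ\cup\{0\}$ let $\hat b_j=(\epsilon d)^{-1}\sum_{k\in\cJ}A_{jk}\bar y_{jk}$. Form the windows
\[
\cJ_0=\{j\in\cJ:|\hat b_j-\hat b_0|\le\epsilon\},\qquad
\cJ_1=\{j\in\cJ:2\epsilon\le\hat b_j-\hat b_0\le3\epsilon\}.
\]
A window is \emph{large} if it has at least $\epsilon^4n$ members. If $\cJ_0$ is not large, set $\hat N=0$ and stop.

\item (\emph{Weights}) For each large window $\cJ_a$ and each $k\in\cV$, let
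\[
m_k^a=\min\Big\{1,\frac1{p|\cJ_a|}\sum_{j\in\cJ_a}A_{jk}\bar y_{jk}\Big\},\qquad m_k\equiv m_k^0.
\]
If $\cJ_1$ is not large, set $w_k=1$. Otherwise set
\[
w_k=\min\Big\{\omega,\frac{(m_k^1-m_k)_+}{\epsilon\,m_k(1-m_k)}\Big\},
\]
with $w_k=\omega$ when the denominator vanishes.

\item (\emph{Scores}) Draw independent standard normal variables $\xi_j$. For $j\in\cV\cup\{0\}$ let
\[
T_j=\frac1{\sqrt v}\Big(\sum_{k\in\cV}A_{jk}w_k(\bar y_{jk}-m_k)+\sqrt{d/\omega}\,\xi_j\Big),\qquad
v=\frac pL\sum_{k\in\cV}w_k^2m_k(1-m_k)+\frac d\omega.
\]

\item (\emph{Count}) Set
\[
\hat N=\Big\lceil\frac1{1-\epsilon}\Big(\sum_{j\in\cV}Q(T_j-T_0-z)-h\Big)_+\Big\rceil.
\]
\end{enumerate}
Running the same steps with all outcomes reversed gives a bound $\hat N'$ for $N_0^-$. The interval $\cC_0$ consists of the integers from $\hat r^-\equiv1+\hat N$ to $\hat r^+\equiv n+1-\hat N'$. The interval $\cC_i$ is obtained by relabeling. Each interval needs a bounded number of passes over the data and at most $2n$ evaluations of $Q$.

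\subsection{Validity and oracle expansion}
The first theorem uses no parametric assumption. It is proved in Section \ref{sec:valid}.

\begin{theorem}\label{thm:valid}
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item If $np\to\infty$, then in the marginal mode each of the events $\{\hat r^->\min\cR_0\}$ and $\{\hat r^+<\max\cR_0\}$ has probability at most $\alpha/2+o(1)$, uniformly over $\cM_n$. Consequently,
\[
\liminf_{n\to\infty}\inf_{M\in\cM_n}\min_i\Prob(\cR_i\subset\cC_i)\ge1-\alpha.
\]
\item If $np\gg\log n$, then in the simultaneous mode
\[
\lim_{n\to\infty}\inf_{M\in\cM_n}\Prob(\cR_i\subset\cC_i\text{ for all }i)=1.
\]
\end{enumerate}
\end{theorem}

To describe the endpoints we need the windows of Step 1 to be occupied.
\begin{itemize}[leftmargin=11mm]
\item[(O1)] At least $\epsilon^2n$ indices $j\in[n]$ satisfy $|b_j-b_0|\le\epsilon/4$.
\item[(O2)] For each sign, at least $\epsilon^2n$ indices $j\in[n]$ satisfy $|b_j-b_0\pm5\epsilon/2|\le\epsilon/4$.
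\end{itemize}
Errors are measured against
\[
\Lambda_n\equiv\sqrt{n\ell}+\sum_{j=1}^n\chi\Big(\frac{\theta_j-\theta_0}{\sigma\sqrt\ell}\Big),
\]
whose second term is a smoothed count of the individuals within $\sigma\sqrt\ell$ of $\theta_0$. The next theorem is the formal version of \eqref{eq:intro}. It is proved in Section \ref{sec:oracle}.

\begin{theorem}\label{thm:oracle}
Consider either mode, with $np/\ell\to\infty$, and any sequence of matrices of the form \eqref{eq:link}. Assume \textup{(O1)}. Unless $W$ is the BTL link, assume also \textup{(O2)}. Then for every $\eta>0$, with probability tending to one,
\begin{align*}
r(Z_n+z+\eta\sqrt\ell)-\eta\Lambda_n&\le\hat r^-\le r(Z_n+z-\eta\sqrt\ell),\\
r(Z_n-z+\eta\sqrt\ell)&\le\hat r^+\le r(Z_n-z-\eta\sqrt\ell)+\eta\Lambda_n.
\end{align*}
Moreover $Z_n$ converges in law to $\mathcal N(0,1)$.
\end{theorem}

\begin{remark}
For every $M\in\cM_n$, condition (O1) fails for only $O(\epsilon n)$ choices of the target individual. Indeed, cut the range of the scores into $O(1/\epsilon)$ pieces of length $\epsilon/4$. An individual violating (O1) lies in a piece with at most $\epsilon^2n+1$ members. In the BTL model, Theorem \ref{thm:oracle} therefore applies to all but a vanishing fraction of the individuals in \emph{every} configuration of merits, including those with ties and clusters.
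\end{remark}

We now show that the endpoints cannot be improved. Under \eqref{eq:link}, let $\Prob_u$ be the law of the data when $\theta_0$ is replaced by $\theta_0+u\sigma$. Under $\Prob_u$ we have $\min\cR_0=r(u)$, so every valid lower endpoint satisfies the hypothesis of the following theorem.

\begin{theorem}\label{thm:envelope}
Let $np\to\infty$, consider any sequence of the form \eqref{eq:link}, and fix $u>0$. Let $\tilde r$ be a possibly randomized statistic, which may use $W$ and $\theta_1,\dots,\theta_n$, with $\limsup\Prob_u(\tilde r>r(u))\le\alpha/2$. Then
\[
\limsup\Prob_0(\tilde r>r(u))\le\Phi(u-z_{\alpha/2}).
\]
Under the conditions of Theorem \ref{thm:oracle}, the marginal endpoint satisfies, for every $\eta>0$,
\[
\liminf\Prob_0\big(\hat r^->r(u)-\eta\Lambda_n\big)\ge\Phi(u-z_{\alpha/2}).
\]
The symmetric statements hold for upper endpoints.
\end{theorem}

\begin{remark}
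Two comments on the scope of these results are in order.
\begin{enumerate}[leftmargin=7mm]
\item (\emph{Sparsity}) In the marginal mode, $np$ may diverge arbitrarily slowly. Equivalently, any prescribed tolerance is met once the average degree exceeds a constant that does not depend on $n$. The complete graph is also covered.
\item (\emph{Limitations}) The theory is first order, and our remainders decay slowly because $\omega$ grows slowly. The choices in \eqref{eq:tuning} are made for the proof and are not tuned for practice. Unlike \cite{GSZ23}, we keep $L$ fixed.
\end{enumerate}
\end{remark}

\section{Proof strategy}\label{sec:strategy}

\subsection{Summary of the projection approach}
Suppose for illustration that we observe independent $T_j\sim\mathcal N(\mu_j,1)$ and want a lower bound for the number of $j$ with $\mu_j>\mu_0$. With probability $1-\alpha/2$, the threshold $t=T_0+z_{\alpha/2}$ exceeds $\mu_0$. Projection then counts the $j$ with $T_j>t+\sqrt{2\log n}$. It misses nearly all competitors that lie above $t$ but within $\sqrt{2\log n}$ standard errors of it.

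The margin cannot simply be dropped. If all $\mu_j$ are equal, then the correct count is zero, yet a positive fraction of the $T_j$ exceed $t$. More generally, a rule that \emph{names} stronger competitors by a fixed margin will name false ones.

\subsection{New strategy: counting by one-sided deconvolution}

\subsubsection{Step 1: a count with negative terms}
A rank bound needs only the number of stronger competitors. The function $Q$ takes both signs, and it is chosen so that
\[
\Ind\{D>2\omega^{-1/2}\}-C\chi(D)/\omega\le\E Q(D+Z)\le\Ind\{D>0\}-c\chi(D)/\omega.
\]
In expectation, $\sum_jQ(T_j-t)$ never overcounts, and it resolves the threshold to $o(1)$ standard errors. The strictly negative term on the right absorbs the fluctuations of the sum and the departure of $T_j$ from normality. This requires both errors to be proportional to $\chi(\mu_j-t)$. An unweighted Berry-Esseen bound, summed over $n$ competitors, would exceed the length we are aiming for.

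\subsubsection{Step 2: a known noise law without a model}
Under SST, every nonnegative weighting of the opponents gives scores that are monotone in the true order. Moreover, two individuals with close weighted scores have close rows in the weighted $\ell_1$ norm. Hence all competitors near the threshold have nearly the same noise variance, and it suffices to estimate the single row $M_0$ in $\ell_1$. By \eqref{eq:l1}, this can be done uniformly over $\cM_n$ by averaging judges with similar scores.

\subsubsection{Step 3: efficiency}
Validity holds for any weights in $[0,\omega]$ computed from the judges' comparisons. We are thus free to learn the efficient weights $w^*$, which Step 2 of the procedure does by a finite difference. Only average accuracy over the opponents is needed. This is why no factor of $\log n$ enters the marginal results.

\section{Applications of the oracle expansion}\label{sec:app}
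In this section \eqref{eq:link} holds, and $\theta_0,\dots,\theta_n$ are independent draws from a fixed density $f$ that is continuous and positive on $[-\kappa,\kappa]$ and zero elsewhere. Probabilities include this randomness. Almost surely $\cR_i$ consists of one rank $r_i$. Define
\[
I(t)\equiv\int\frac{\partial_1W(t,s)^2}{W(t,s)(1-W(t,s))}f(s)\,ds,\qquad
\bar\sigma(t)\equiv\frac1{\sqrt{npL\,I(t)}},\qquad
\Delta(t)\equiv nf(t)\bar\sigma(t).
\]
For the BTL link, $I(t)=\int\psi'(t-s)f(s)\,ds$.

\subsection{Application I: Optimal length for one rank}

\begin{proposition}\label{prop:marginal}
Suppose that $np\to\infty$.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item In the marginal mode, $|\cC_0|/\Delta(\theta_0)\to2z_{\alpha/2}$ in probability.
\item Let $\tilde\cC$ be any interval of integers, possibly randomized and possibly using $W$, $f$ and $\theta_1,\dots,\theta_n$, with $\liminf\Prob(r_0\in\tilde\cC)\ge1-\alpha$. Then $X\equiv|\tilde\cC|/\Delta(\theta_0)$ satisfies
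\[
\liminf\E\big[2\Phi(X/2)-1\big]\ge1-\alpha.
\]
In particular $\liminf\E X\ge2z_{\alpha/2}$, and $\liminf\Prob(X>2z_{\alpha/2}-\eta)>0$ for all $\eta>0$.
\end{enumerate}
\end{proposition}

The proof is in Section \ref{sec:app1}. For comparison, the interval of \cite[Section 4.2]{GSZ23} leaves unresolved every competitor whose estimate is within $(1+c_0)\sqrt{2\log n}$ standard errors of $\hat\theta_0$. By the expansion in that paper, this includes all but a vanishing fraction of the individuals with $|\theta_j-\theta_0|\le\sigma\sqrt{2\log n}$. Its length thus exceeds the optimum by a factor of at least $(1-o_P(1))\sqrt{2\log n}/z_{\alpha/2}$.

\subsection{Application II: Optimal length for all ranks}

\begin{proposition}\label{prop:simultaneous}
Let $\tilde\cC_0,\dots,\tilde\cC_n$ be any intervals of integers, possibly randomized and possibly using $W$ and $f$, with $\liminf\Prob(r_i\in\tilde\cC_i\text{ for all }i)\ge1-\alpha$. Fix $\eta\in(0,1)$.
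\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item If $np\gg\log n$, then in the simultaneous mode $|\cC_i|/(\sqrt{2\log n}\,\Delta(\theta_i))\to2$ in probability for each $i$.
\item If $np\gg\log n$, then
\[
\limsup\Prob\Big(\#\big\{i:|\tilde\cC_i|\le(2-\eta)\sqrt{2\log n}\,\Delta(\theta_i)\big\}\ge\eta n\Big)\le\alpha.
\]
\item If $np=O(\log n)$ and $\delta_n\downarrow0$, then $\limsup\Prob\big(\#\{i:|\tilde\cC_i|\le\delta_nn\}\ge\eta n\big)\le\alpha$.
\end{enumerate}
\end{proposition}

The proof is in Section \ref{sec:app2}. The bound $\alpha$ in (ii) and (iii) cannot be lowered, since a procedure may report empty intervals with probability $\alpha$. Apart from such an event, the length in (i) cannot be improved for any positive fraction of the individuals.

\section{Proof of validity}\label{sec:valid}

\subsection{Preliminary}
Fix $M\in\cM_n$. All bounds in this section are uniform over $M$ and hold once $\epsilon$ is small enough. From \eqref{eq:tuning} and $n\ge d$,
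\begin{equation}\label{eq:sizes}
d=\ell\epsilon^{-10},\qquad e^{\omega^2}=\epsilon^{-1/2},\qquad\ell\epsilon^{-4}\le h\le\epsilon n.
\end{equation}
Call an event \emph{negligible} if its probability is at most $C\exp(-c\ell\epsilon^{-1/2})$. This is $o(1)$ in the marginal mode and $o(1/n)$ in the simultaneous mode.

The \emph{pilot} consists of $\cJ$ and of all comparisons that involve a judge. It determines $m$, $w$ and $v$, and the remaining comparisons keep their law conditionally on it. When $\cJ_0$ is large, define for every $j\in\{0,\dots,n\}$
\[
\mu_j\equiv\frac p{\sqrt v}\sum_{k\in\cV}w_k(M_{jk}-m_k).
\]
For $j\in\cV\cup\{0\}$ this is the conditional mean of $T_j$. Since $w\ge0$, the inequality $M_j\ge M_i$ implies $\mu_j\ge\mu_i$. The key estimate is the following.

\begin{proposition}\label{prop:count}
Put $t=T_0+z$. Outside a negligible event, if $\cJ_0$ is large then
\[
\#\{j\in[n]:\mu_j>t+2\omega^{-1/2}\}-Ch-\frac C\omega\sum_{j=1}^n\chi(\mu_j-t)\ \le\ \hat N\ \le\ \#\{j\in[n]:\mu_j>t\}.
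\]
\end{proposition}

\subsection{Control of the pilot and the variances}
Call $j\in\cJ\cup\{0\}$ \emph{misplaced} if $|\hat b_j-b_j|>\epsilon/10$. Let $\bar M_k^a$ be the average of $M_{jk}$ over $j\in\cJ_a$. Call $k\in\cV$ \emph{noisy} if $|m_k^a-\bar M_k^a|>\epsilon^2$ for some large window $\cJ_a$. A set $U\subset[n]$ is an \emph{upper set} if $j\in U$, $j'\in[n]$ and $M_{j'}\ge M_j$ imply $j'\in U$.

\begin{lemma}\label{lem:pilot}
Outside a negligible event determined by the pilot, the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=8mm]
\item Every upper set satisfies $\big||U\cap\cV|-(1-\epsilon)|U|\big|\le h/2$. In particular $|\cJ|\le2\epsilon n$.
\item Individual $0$ is not misplaced, at most $\epsilon^7n$ judges are misplaced, and at most $\epsilon n$ indices are noisy.
\item If $\cJ_0$ is large, then $\sum_{k\in\cV}|m_k-M_{0k}|\le3\epsilon n$.
\end{enumerate}
\end{lemma}
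\begin{proof}
(a) The upper sets are initial segments of one fixed ordering of $[n]$. By the maximal form of Bernstein's inequality, the failure probability is at most $2\exp(-ch^2/(\epsilon n+h))$. This is negligible because $h\le\epsilon n$ and $h^2/(\epsilon n)=\ell\epsilon^{-1/2}$.

(b) Let $j=0$, or condition on $j\in\cJ$. The variables $\Ind\{k\in\cJ\}A_{jk}\bar y_{jk}$, for $k\in[n]\setminus\{j\}$, are independent, lie in $[0,1]$, and have means $\epsilon pM_{jk}$. The indices $k=j$ and $k=0$ contribute $O(1/(\epsilon d))$ to $\hat b_j-b_j$. By Bernstein's inequality, $j$ is misplaced with probability at most $2\exp(-c\epsilon^3d)$.

Next condition on $\cJ$ and on the comparisons within $\cJ\cup\{0\}$, which determine the windows. The comparisons between $\cJ$ and $\cV$ keep their law. Truncation at $1$ only moves $m_k^a$ closer to $\bar M_k^a$. For a large window, Bernstein's inequality therefore gives
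\[
\Prob(|m_k^a-\bar M_k^a|>\epsilon^2)\le2\exp(-c\epsilon^4p|\cJ_a|)\le2\exp(-c\ell\epsilon^{-2}).
\]
Markov's inequality, applied to the numbers of misplaced and noisy indices, proves (b).

(c) At most a fraction $\epsilon^3$ of $\cJ_0$ is misplaced, and its other members satisfy $|b_j-b_0|\le1.2\epsilon$. By \eqref{eq:l1}, $\sum_k|\bar M_k^0-M_{0k}|\le(1.2\epsilon+\epsilon^3)n$. By (b), $\sum_k|m_k-\bar M_k^0|\le(\epsilon+\epsilon^2)n$. Adding the two bounds proves (c).
\end{proof}

Call the pilot \emph{good} if (a)--(c) hold and $\cJ_0$ is large.

\begin{lemma}\label{lem:var}
Condition on a good pilot and let $j\in\cV\cup\{0\}$. Then $T_j-\mu_j$ is a sum of independent centered terms, one Gaussian and the others bounded by $\tau\equiv2\omega^{3/2}d^{-1/2}$. Its variance $s_j^2$ satisfies
\[
s_j^2\le3\omega^3,\qquad|s_j^2-1|\le6\omega^3\epsilon+\tau|\mu_j-\mu_0|.
\]
\end{lemma}
\begin{proof}
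The first claim follows from $w_k\le\omega$ and $v\ge d/\omega$. A direct calculation gives
\[
\Var\big(A_{jk}(\bar y_{jk}-m_k)\big)=\frac pLM_{jk}(1-M_{jk})+p(1-p)(M_{jk}-m_k)^2.
\]
Hence $|s_j^2-1|\le(2p/v)\sum_{k\in\cV}w_k^2|M_{jk}-m_k|$, which is at most $2\omega^3$. Since $M_j-M_0$ has a constant sign,
\[
p\sum_{k\in\cV}w_k|M_{jk}-M_{0k}|=\sqrt v\,|\mu_j-\mu_0|.
\]
Together with Lemma \ref{lem:pilot}(c), this yields $|s_j^2-1|\le6d\omega^2\epsilon/v+2\omega v^{-1/2}|\mu_j-\mu_0|$. Now use $v\ge d/\omega$ again.
\end{proof}

\subsection{Control of the count}
\begin{proof}[Proof of Proposition \ref{prop:count}]
Condition on a good pilot. By Lemma \ref{lem:var} and Bernstein's inequality, whose usual proof allows a Gaussian summand,
\begin{equation}\label{eq:bern}
\Prob\big(\pm(T_0-\mu_0)>x\big)\le\exp\Big(-\frac{x^2}{2(1+6\omega^3\epsilon+\tau x)}\Big),\qquad x>0.
\end{equation}
We have $z\le C\sqrt\ell$ and $\epsilon\sqrt d=\epsilon^{-4}\sqrt\ell$. So $|t-\mu_0|\le\epsilon\sqrt d$ outside a negligible event. Condition also on such a value of $t$. This does not change the law of $(T_j)_{j\in\cV}$, because these scores use no comparison with individual $0$.

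Put $D_j=\mu_j-t$ and $\Lambda=\sum_{j\in\cV}\chi(D_j)$. Lemma \ref{lem:var} gives $|s_j^2-1|\le C\omega^3\epsilon(1+|D_j|)$. By Lemma \ref{lem:lindeberg} and \eqref{eq:sizes},
\[
\big|\E Q(T_j-t)-\E Q(D_j+Z)\big|\le C\omega^C\epsilon^{1/2}\chi(D_j)=o(1/\omega)\chi(D_j).
\]
Let $S=\sum_{j\in\cV}Q(T_j-t)$. By Lemma \ref{lem:Q}(ii), there is a constant $c_1>0$ such that
\begin{equation}\label{eq:mean}
\#\{j\in\cV:D_j>2\omega^{-1/2}\}-C\Lambda/\omega\le\E S\le\#\{j\in\cV:D_j>0\}-c_1\Lambda/\omega.
\end{equation}

It remains to control $S-\E S=\sum_j\zeta_j$, where $\zeta_j=Q(T_j-t)-\E Q(T_j-t)$. Lemmas \ref{lem:Q}(i) and \ref{lem:lindeberg} give $|\zeta_j|\le C\epsilon^{-1/2}$ and $\E\zeta_j^2\le C\omega^3\epsilon^{-1}\chi(D_j)$. We use Finner's inequality \cite{Fin92} in the following form: if $F_j\ge0$ are functions of independent variables, and each variable enters at most two of them, then $\E\prod_jF_j\le\prod_j(\E F_j^2)^{1/2}$. The data of a pair $\{j,k\}$ enter only $\zeta_j$ and $\zeta_k$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain
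\[
\log\E\exp\big(\pm\epsilon^2(S-\E S)\big)\le\frac12\sum_j\log\E e^{\pm2\epsilon^2\zeta_j}\le C\epsilon^3\omega^3\Lambda\le\epsilon^2c_1\Lambda/\omega.
\]
Therefore
\[
\Prob\big(|S-\E S|>c_1\Lambda/\omega+h/2\big)\le2e^{-\epsilon^2h/2},
\]
which is negligible by \eqref{eq:sizes}. Outside this event, \eqref{eq:mean} gives
\[
\#\{j\in\cV:D_j>2\omega^{-1/2}\}-C\Lambda/\omega-h/2\le S\le\#\{j\in\cV:D_j>0\}+h/2.
\]
Every set $\{j\in[n]:\mu_j>x\}$ is an upper set. By Lemma \ref{lem:pilot}(a), the right side is thus at most $(1-\epsilon)\#\{j\in[n]:\mu_j>t\}+h$, and the left side is bounded below in the same way. The definition of $\hat N$ now gives both inequalities.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{thm:valid}]
If $\cJ_0$ is not large, then $\hat N=0\le N_0^+$. Otherwise, note that $\mu_j>\mu_0$ forces $M_j\ge M_0$ and $M_j\ne M_0$. By Proposition \ref{prop:count}, outside a negligible event, $\hat N>N_0^+$ can thus occur only if $T_0-\mu_0<-z$.

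Condition on a good pilot. In the marginal mode, Lemma \ref{lem:var} and the Berry-Esseen theorem show that this event has probability $\alpha/2+O(\tau+\omega^3\epsilon)$. In the simultaneous mode, $6\omega^3\epsilon+\tau z=o(1/\omega)$ and $\omega^2\le\log n$. So \eqref{eq:bern} bounds its probability by $\exp(-(1+\omega^{-1})\log n)=o(1/n)$.

Reversing the outcomes replaces $M$ by $M^\top\in\cM_n$ and exchanges $N_0^+$ and $N_0^-$. The same bounds therefore hold for $\hat N'$. This proves (i), and a union bound over the individuals proves (ii).
\end{proof}

\section{Proof of the oracle expansion and its optimality}\label{sec:oracle}
In this section \eqref{eq:link} holds. All estimates are uniform over the configurations allowed, because $\partial_1W$ is positive and uniformly continuous on compact sets.

\subsection{Control of the weights}
\begin{lemma}\label{lem:weights}
Under the conditions of Theorem \ref{thm:oracle}, the following holds with probability tending to one. The pilot is good, and it determines a number $\gamma\in[c,C]$ such that
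\[
\frac1n\sum_{k\in\cV}(w_k-\gamma w_k^*)^2=o(1),\qquad\sqrt v=(1+o(1))\frac\gamma{\sigma L}.
\]
\end{lemma}
\begin{proof}
With probability tending to one, at least $\epsilon^3n/2$ of the indices in (O1) are judges. By Lemma \ref{lem:pilot}(b), all but $\epsilon^7n$ of these lie in $\cJ_0$, which is therefore large. In the same way (O2) implies that $\cJ_1$ is large, since $1/4+2/10<1/2$. If $W$ is the BTL link and $\cJ_1$ is not large, then $w_k=w_k^*=1$ and the first claim holds with $\gamma=1$.

Suppose then that both windows are large, and put $\bar g=n^{-1}\sum_kg_k$. A member $j$ of either window that is not misplaced satisfies $|b_j-b_0|\le4\epsilon$. Hence $|\theta_j-\theta_0|\le C\epsilon$, and
\[
M_{jk}-M_{0k}=(b_j-b_0)g_k/\bar g+o(\epsilon)\quad\text{uniformly in }k.
\]
For such $j$, the ratio $(b_j-b_0)/\epsilon$ lies in $[-1.2,1.2]$ if $j\in\cJ_0$ and in $[1.8,3.2]$ if $j\in\cJ_1$. The misplaced members form at most a fraction $\epsilon^3$ of each window. It follows that $\bar M_k^0=M_{0k}+O(\epsilon)$ and
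\[
\bar M_k^1-\bar M_k^0=\epsilon\gamma g_k+o(\epsilon),\qquad\gamma\bar g\in[0.6,4.4].
\]
Thus $w_k=\gamma w_k^*+o(1)$ uniformly over the indices that are not noisy. The noisy indices contribute $O(\epsilon\omega^2)$ to the mean square, which proves the first claim. The formula for $v$ follows from it, from Lemma \ref{lem:pilot}(a) and (c), and from $d/\omega=o(\sigma^{-2})$.
\end{proof}

\subsection{Expansion of the endpoints}
\begin{proof}[Proof of Theorem \ref{thm:oracle}]
The variable $Z_n$ has mean zero and variance one, and its independent summands are bounded by $C\sigma\to0$. It is therefore asymptotically standard normal. Work on the event of Lemma \ref{lem:weights}.

First we identify the threshold. We have
\begin{align*}
T_0-\mu_0-Z_n={}&\sum_{k\in\cV}\Big(\frac{w_k}{\sqrt v}-\sigma Lw_k^*\Big)A_{0k}(\bar y_{0k}-M_{0k})
+\sum_{k\in\cV}\frac{w_k}{\sqrt v}(A_{0k}-p)(M_{0k}-m_k)\\
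&+\sqrt{\frac d{\omega v}}\,\xi_0-\sigma L\sum_{k\in\cJ}A_{0k}w_k^*(\bar y_{0k}-M_{0k}).
\end{align*}
Given the pilot, the first three terms are centered, with variances $o(1)$, $O(\omega^2\epsilon)$ and $O(1/\omega)$. The last term has unconditional second moment $\epsilon$. Hence
\begin{equation}\label{eq:t}
t-\mu_0=Z_n+z+o_P(1)=O_P(\sqrt\ell).
\end{equation}

Next we identify the means. Put $u_j=(\theta_j-\theta_0)/\sigma$. By the mean value theorem,
\[
\mu_j-\mu_0=u_j\cdot\frac{\sigma p}{\sqrt v}\sum_{k\in\cV}w_k\,\partial_1W(\theta_{jk}',\theta_k)
\]
for some $\theta'_{jk}$ between $\theta_0$ and $\theta_j$. By Lemma \ref{lem:weights}, the factor multiplying $u_j$ lies in $[c,C]$ for all $j$. It equals $1+o(1)$ uniformly over $|u_j|\le\epsilon/\sigma$, and $\epsilon/\sigma\gg\sqrt\ell$. Together with \eqref{eq:t}, this gives, with probability tending to one,
\[
\{j:u_j>Z_n+z+\eta\sqrt\ell\}\subset\{j:\mu_j>t+2\omega^{-1/2}\},\qquad
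\{j:\mu_j>t\}\subset\{j:u_j>Z_n+z-\eta\sqrt\ell\}.
\]
By \eqref{eq:peetre} and \eqref{eq:t},
\[
\sum_j\chi(\mu_j-t)\le\sum_j\chi\Big(\frac{\mu_j-t}{\sqrt\ell}\Big)\le O_P(1)\sum_j\chi\Big(\frac{u_j}{\sqrt\ell}\Big)=O_P(\Lambda_n).
\]
Also $h=o(\Lambda_n)$. Proposition \ref{prop:count} now yields the bounds for $\hat r^-$.

The reversed outcomes follow \eqref{eq:link} with merits $-\theta$ and the smooth link $(s,t)\mapsto W(-t,-s)$. This change preserves the BTL link, $\sigma$, (O1) and (O2), and it turns $Z_n$ into $-Z_n$. Applying the bounds just proved, with $\eta/2$ in place of $\eta$ to accommodate ties, gives the bounds for $\hat r^+$.
\end{proof}

\subsection{Proof of the lower bound}
\begin{lemma}\label{lem:lan}
Let $\cL(u)=\log(d\Prob_u/d\Prob_0)$, and suppose that $d\to\infty$ and $B_n/\sqrt d\to0$. Uniformly over $\theta$ and $|u|\le B_n$,
\[
\E_0\big|\cL(u)-uZ_n+u^2/2\big|=o(1)(|u|+u^2).
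\]
\end{lemma}
\begin{proof}
Put $\delta_k=W(\theta_0+u\sigma,\theta_k)-M_{0k}=u\sigma(g_k+o(1))$. By Taylor expansion,
\[
\cL(u)=L\sum_{k=1}^nA_{0k}\Big(\frac{\delta_k}{V_k}(\bar y_{0k}-M_{0k})+e_k\Big),
\]
where $e_k$ is a function of $\bar y_{0k}$ with $|e_k|\le C\delta_k^2$ and $\E_0e_k=-(1+o(1))\delta_k^2/(2V_k)$. The linear part differs from $uZ_n$ by a centered variable of variance $o(u^2)$. The rest has mean $-(1+o(1))u^2/2$ and variance $O(du^4\sigma^4)=o(u^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:envelope}]
By Lemma \ref{lem:lan}, $\cL(u)$ converges in law to $\mathcal N(-u^2/2,u^2)$ under $\Prob_0$. By Le Cam's third lemma \cite[Chapter 6]{vdV98}, it converges to $\mathcal N(u^2/2,u^2)$ under $\Prob_u$. The event $\{\tilde r>r(u)\}$ is a test of $\Prob_u$ against $\Prob_0$ of asymptotic level $\alpha/2$. The Neyman-Pearson lemma bounds its asymptotic power by $\Phi(u-z_{\alpha/2})$.

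For the second claim, apply Theorem \ref{thm:oracle} with $\eta'<\eta$. Since $r$ is nonincreasing, the probability in question is at least $\Prob(Z_n+z_{\alpha/2}+\eta'\le u)-o(1)$. Let $n\to\infty$ and then $\eta'\to0$. Reversing the outcomes handles upper endpoints.
\end{proof}

\section{Proofs of Application I}\label{sec:app1}
The merits are now random, as in Section \ref{sec:app}. Write $\Delta=\Delta(\theta_0)$, and note that $\Delta\asymp n/\sqrt d\ge\sqrt n$.

\begin{lemma}\label{lem:random}
In either mode, if $d/\ell\to\infty$, then for every fixed $B$,
\begin{equation}\label{eq:linear}
\sup_{|u|\le B\sqrt\ell}|r(u)-r(0)+u\Delta|=o_P(\sqrt\ell\,\Delta).
\end{equation}
Moreover $\sigma/\bar\sigma(\theta_0)\to1$ in probability, and $|\cC_0|=2z\Delta+o_P(\sqrt\ell\,\Delta)$.
\end{lemma}
\begin{proof}
The claim on $\sigma$ is the law of large numbers. With probability tending to one, $\theta_0$ is farther than $\sqrt\epsilon$ from $\pm\kappa$. Given such a $\theta_0$ and a fixed $x>0$, consider an interval of length $x\sqrt\ell\,\bar\sigma(\theta_0)$ with endpoint $\theta_0$. The number of merits in it is binomial with mean $(x+o(1))\sqrt\ell\,\Delta\to\infty$. Chebyshev's inequality and the monotonicity of $r$ give \eqref{eq:linear}.

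The score $b_j$ is the value at $\theta_j$ of $t\mapsto n^{-1}\sum_kW(t,\theta_k)$, whose derivative lies in $[c,C]$. Each range of scores in (O1) and (O2) thus corresponds to an interval of merits of length at least $c\epsilon$, within $C\epsilon$ of $\theta_0$. Since $\epsilon\ge n^{-1/10}$, the Dvoretzky-Kiefer-Wolfowitz inequality shows that (O1) and (O2) hold with probability tending to one.

Finally, $\chi$ is integrable and $f$ is bounded, so $\Lambda_n=O_P(\sqrt\ell\,\Delta)$. Theorem \ref{thm:oracle}, applied conditionally on $\theta$, and \eqref{eq:linear} give the length of $\cC_0$.
\end{proof}

For the lower bounds, let $\pi$ be the conditional density of $\theta_0$ given the data and $\theta_1,\dots,\theta_n$. We use the same letter for the corresponding measure. By Bayes' formula,
\begin{equation}\label{eq:bayes}
\frac{\pi(\theta_0+u\sigma)}{\pi(\theta_0)}=\frac{f(\theta_0+u\sigma)}{f(\theta_0)}e^{\cL(u)}.
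\end{equation}
Let $\check\theta$ minimize $|\sum_{k=1}^nA_{0k}\bar y_{0k}-p\sum_{k=1}^nW(t,\theta_k)|$ over $t\in[-\kappa,\kappa]$. The first sum has variance at most $d$, and the second term has derivative at least $cd$ in $t$. Therefore
\begin{equation}\label{eq:moment}
\E(\check\theta-\theta_0)^2\le C/d.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:marginal}]
Part (i) is contained in Lemma \ref{lem:random}. For (ii) we use a Bernstein-von Mises argument. Fix $B>0$. A draw from $\pi$ has the same joint law with $\check\theta$ as $\theta_0$ does. So \eqref{eq:moment} gives
\[
\E\,\pi\{t:|t-\theta_0|>B\sigma\}\le C/B^2.
\]

For fixed $u$, Lemma \ref{lem:lan} shows that $e^{\cL(u)}-e^{uZ_n-u^2/2}\to0$ in probability. The first term has mean one. The second is uniformly integrable with mean tending to one, because $Z_n$ has bounded exponential moments. The convergence thus holds in $L^1$. By dominated convergence,
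\begin{equation}\label{eq:bvm}
\int_{-B}^B\big|e^{\cL(u)}-e^{uZ_n-u^2/2}\big|\,du=o_P(1).
\end{equation}

The set $J=\{u\in[-B,B]:r(u)\in\tilde\cC\}$ is an interval, and by \eqref{eq:linear} its length is at most $X+o_P(1)$. A normal law of variance one gives mass at most $2\Phi(x/2)-1$ to an interval of length $x$. By \eqref{eq:bayes} and \eqref{eq:bvm},
\[
\pi(\theta_0+\sigma J)\le\min\Big\{1,\frac{2\Phi(X/2)-1}{\Phi(B-Z_n)-\Phi(-B-Z_n)}\Big\}+o_P(1).
\]
The coverage probability of $\tilde\cC$ is the expectation of its conditional coverage probability, so it is at most $\E\pi(\theta_0+\sigma J)+C/B^2$. Letting $n\to\infty$ and then $B\to\infty$ proves the displayed bound in (ii). Its two consequences follow because $x\mapsto2\Phi(x/2)-1$ is bounded, strictly increasing and concave on $[0,\infty)$.
\end{proof}

\section{Proofs of Application II}\label{sec:app2}
\begin{proof}[Proof of Proposition \ref{prop:simultaneous}]
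Part (i) follows from Lemma \ref{lem:random} and exchangeability.

For (ii), we resample the merits one at a time from their conditional laws, and show that some short interval is then likely to miss. Put $a=\sqrt{2\log n}$ and $\delta=\eta/5$. Let $\pi_i$ be the conditional law of $\theta_i$ given the data and the other merits, and define
\[
B_i^\pm=\theta_i\pm a\bar\sigma(\theta_i)\,[1-2\delta,\,1-\delta].
\]
Say that $i$ is \emph{spread} if both $B_i^+$ and $B_i^-$ lie in $[-\kappa,\kappa]$ and have $\pi_i$-mass at least $n^{-1+\delta}$.

\medskip\noindent(\textbf{Most individuals are spread}) By exchangeability it suffices to consider $i=0$. For any $\rho,\lambda>0$,
\[
\Prob\big(\pi(\theta_0)\le\lambda,\ |\theta_0-\check\theta|\le\rho\big)
=\E\int_{\check\theta-\rho}^{\check\theta+\rho}\Ind\{\pi(t)\le\lambda\}\pi(t)\,dt\le2\rho\lambda.
\]
Take $\rho=\sqrt{\log n/d}$ and $\lambda=\sqrt d/\log n$. By \eqref{eq:moment}, $\pi(\theta_0)\ge\sqrt d/\log n$ with probability tending to one.

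Since $d\gg\log n$, both sets $B_0^\pm$ lie in $[-\kappa,\kappa]$ with probability tending to one. Their points $\theta_0+u\sigma$ satisfy $u^2/2\le((1-\delta)^2+o_P(1))\log n$, and $(1-\delta)^2\le1-1.8\delta$. Apply Lemma \ref{lem:lan} with $B_n=2a$, followed by Fubini's theorem and Markov's inequality. With probability tending to one,
\[
\cL(u)\ge-(1-1.5\delta)\log n
\]
on at least half of each of the two sets. On these events, \eqref{eq:bayes} gives
\[
\pi(B_0^\pm)\ge c\,\frac{\delta a}{\sqrt d}\cdot\frac{\sqrt d}{\log n}\cdot n^{-1+1.5\delta}\ge n^{-1+\delta}
\]
for large $n$. Thus each individual is spread with probability $1-o(1)$.

\medskip\noindent(\textbf{Resampling}) Keep the data and the intervals fixed. For $i=0,1,\dots,n$ in turn, replace the $i$th merit by a draw from its conditional law given the data and the current values of the other merits. Each step preserves the joint law of the merits, the data and the intervals. Call the final vector $\theta'$ and its ranks $r_i'$. Then
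\begin{equation}\label{eq:final}
\Prob(r_i'\notin\tilde\cC_i\text{ for some }i)\le\alpha+o(1).
\end{equation}
Let $\Gamma(t)=n\int_t^\kappa f$ and $\rho_n=\sqrt n(\log n)^{1/4}$. The entries of $\theta'$ are independent with density $f$, so with probability tending to one
\begin{equation}\label{eq:dkw}
\max_i|r_i'-\Gamma(\theta_i')|\le\rho_n.
\end{equation}

Call $i$ \emph{short} if $|\tilde\cC_i|\le(2-5\delta)a\Delta(\theta_i)$. Call step $i$ \emph{active} if $i$ is short and is spread in the configuration just before that step. At that time the $i$th merit is still the original $\theta_i$. At an active step, the sets $\Gamma(B_i^+)$ and $\Gamma(B_i^-)$ are separated by at least $(2-4\delta-o(1))a\Delta(\theta_i)$, while $\rho_n=o(a\Delta(\theta_i))$. One of the two sets is therefore farther than $\rho_n$ from $\tilde\cC_i$. Conditionally on the past, $\Gamma(\theta_i')$ falls in this set with probability at least $n^{-1+\delta}$. Call this a \emph{hit}. On the event \eqref{eq:dkw}, a hit implies $r_i'\notin\tilde\cC_i$.

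The probability of at least $\eta n/2$ active steps and no hit is at most $(1-n^{-1+\delta})^{\eta n/2}\to0$. By the first part of the proof and Markov's inequality, the number of steps at which $i$ is not spread is $o_P(n)$. Consequently,
\[
\Prob(\text{at least }\eta n\text{ individuals are short})\le\Prob(r_i'\notin\tilde\cC_i\text{ for some }i)+o(1),
\]
and \eqref{eq:final} proves (ii).

For (iii), define $p'$ by $np'=\log n\cdot\min\{\delta_n^{-1},\log n\}$. For large $n$ we have $p\le p'\le1$. Data at density $p'$ can be thinned to density $p$, so the intervals define a valid randomized procedure at density $p'$. There $np'\gg\log n$, and the lengths in (ii) are at least $cn\sqrt{\delta_n}\gg\delta_nn$. Hence (ii) implies (iii).
\end{proof}

\appendix
\section{Additional auxiliary results}\label{sec:aux}
The first lemma lists the properties of the counting function \eqref{eq:Q}.

\begin{lemma}\label{lem:Q}
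For all sufficiently large $\omega$ and all real $x$ and $D$, the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item $|Q(x)-\Ind\{x>0\}|\le Ce^{\omega^2}\chi(x)$, and $|Q''(x)|+|Q'''(x)|\le Ce^{\omega^2}(1+|x|)^{-3}$.
\item $\Ind\{D>2\omega^{-1/2}\}-C\chi(D)/\omega\le\E Q(D+Z)\le\Ind\{D>0\}-c\chi(D)/\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $K_\omega$ is real and has integral one. Its Fourier transform is smooth and supported in $[-\omega,\omega]$. This transform and its first three derivatives are bounded by $C\omega^3e^{\omega^2/2}$. Integrating by parts three times gives, for $q=0,1,2$,
\[
|K_\omega^{(q)}(x)|\le C\omega^Ce^{\omega^2/2}(1+|x|)^{-3}\le Ce^{\omega^2}(1+|x|)^{-3}.
\]
Together with the decay of the derivatives of $\chi$, this proves (i).

Comparing Fourier transforms shows that the convolution of $K_\omega$ with the standard normal density is $\omega K(\omega\,\cdot)$. If $H$ is the distribution function of $K$, then
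\[
\E Q(D+Z)=H(\omega D-\sqrt\omega)-\omega^{-1}\E\chi(D+Z).
\]
By \eqref{eq:peetre}, $c\chi(D)\le\E\chi(D+Z)\le C\chi(D)$. Also $0\le H\le1$. If $D\le0$ or $D>2\omega^{-1/2}$, then $|\omega D-\sqrt\omega|\ge(\sqrt\omega+\omega|D|)/3$. In these two ranges the tail decay of $K$ gives
\[
\big|H(\omega D-\sqrt\omega)-\Ind\{D>0\}\big|\le C\omega^{-3/2}\chi(D).
\]
These facts imply (ii).
\end{proof}

The second lemma is a normal approximation whose error decays away from the threshold.

\begin{lemma}\label{lem:lindeberg}
Let $\omega$ be sufficiently large. Let $Y$ be a sum of independent centered terms, each either Gaussian or bounded by $\tau\le1$, with $s^2\equiv\Var Y\le3\omega^3$. Then for every real $D$,
\begin{align*}
|\E Q(D+Y)-\E Q(D+Z)|&\le C\omega^Ce^{\omega^2}\big(\tau+|s^2-1|\big)(1+|D|)^{-3},\\
\Var Q(D+Y)&\le C\omega^3e^{2\omega^2}\chi(D).
\end{align*}
\end{lemma}
\begin{proof}
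We use Lindeberg's method. Replace the bounded terms $Y_k$, one at a time, by independent Gaussian terms $G_k$ of the same variance. Let $R_k$ be the sum of the other terms at the $k$th replacement. Then $\E R_k^4\le3s^4+\tau^2s^2$, so $\E(1+|R_k|)^3\le C\omega^C$. By Lemma \ref{lem:Q}(i) and \eqref{eq:peetre},
\[
|Q'''(D+R_k+y)|\le Ce^{\omega^2}(1+|D|)^{-3}(1+|R_k|)^3(1+|y|)^3.
\]
For $U=Y_k$ and for $U=G_k$ we have $\E|U|^3(1+|U|)^3\le C\tau\Var Y_k$. Expanding to second order around $D+R_k$ and summing over $k$ gives
\[
|\E Q(D+Y)-\E Q(D+sZ)|\le C\omega^Ce^{\omega^2}\tau(1+|D|)^{-3}.
\]
The derivative of $\lambda\mapsto\E Q(D+\sqrt\lambda Z)$ is $\frac12\E Q''(D+\sqrt\lambda Z)$. For $\lambda\le3\omega^3$ this is at most $C\omega^Ce^{\omega^2}(1+|D|)^{-3}$ in absolute value. Integrating between $s^2$ and $1$ proves the first bound.

For the second, Lemma \ref{lem:Q}(i) gives
\[
|Q(D+Y)-\Ind\{D>0\}|\le Ce^{\omega^2}\chi(D+Y)+\Ind\{|Y|\ge|D|\}.
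\]
By \eqref{eq:peetre} and Chebyshev's inequality, both $\E\chi(D+Y)$ and $\Prob(|Y|\ge|D|)$ are at most $C\omega^3\chi(D)$. Squaring the display and using $\chi^2\le\chi$ completes the proof.
\end{proof}

\end{document}
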